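\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Vc}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ein}{Ein}

\title{The temperature of a plasmonic nanoparticle:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short time-domain derivation of the small volume expansion, due to Ammari, Romero and Ruiz, of the temperature on the boundary of a plasmonic nanoparticle. The proof compares both the temperature and the expansion with one static potential, and covers arbitrary shapes and clusters. It also shows that the original statement is false for some data. We prove that statement under a condition which is necessary and sufficient in the quasi-static regime. Without this condition, the expansion holds with its original remainder outside an initial layer, once an explicit constant is added.
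\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35C20, 35K05, 35B40.}

\noindent{\footnotesize Key words: plasmonic nanoparticle, heat generation, Neumann--Poincar\'e operator, Nash inequality.}

\section{Introduction}

The purpose of this paper is to justify, by elementary means, an asymptotic formula for the temperature of an illuminated metallic nanoparticle. Such a particle absorbs light strongly when its permittivity contrast is near the spectrum of the Neumann--Poincar\'e operator \cite{AMRZ,AKL}. It then acts as a localized heat source, which is the basis of photothermal therapy \cite{Baffou}.

Ammari, Romero and Ruiz \cite{ARR} modeled this effect in two dimensions. Their main result is an expansion of the boundary temperature, stated uniformly in time. They obtain it by a Laplace transform and a low-frequency analysis of a system of boundary integral equations. Mukherjee and Sini \cite{MS1} pointed out that this analysis does not cover all the frequencies needed to invert the transform. Using heat layer operators in anisotropic Sobolev spaces, they found the dominant term of the temperature outside a particle whose conductivity grows as its size shrinks \cite{MS1,MS2}. Small thermal inclusions are also studied in \cite{AIKK,NN}. Large-time expansions are classical for heated circular wires \cite{Jaeger,dVP}, and are known for diffusions with H\"older continuous coefficients \cite{Murata}.

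Our starting point is that parabolic scaling removes the size of the particle from both the heat equation and the proposed expansion. What remains is a large-time problem for a fixed particle. We show that the temperature and the expansion are each, up to a small error, the same static potential plus a logarithm of time. The tools are standard: a cut-off, Duhamel's formula, and Nash's decay estimate \cite{Nash}, whose short proof we recall. For the electromagnetic field we use the usual Lippmann--Schwinger representation. No Laplace transform, system of integral equations, or inverse of a single-layer potential is needed.

The two logarithms involve different diffusivities, that of the host and that of the particle. For this reason, and because of an initial layer, \emph{the theorem of \cite{ARR} cannot be proved as it is stated}. We prove a more precise estimate, from which we read off exactly when the original one holds.

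Section \ref{sec:setting} contains the model, the results, and a comparison with \cite{ARR}. Section \ref{sec:prelim} states two classical lemmas. The theorems are proved in section \ref{sec:heat}, and the lemmas in Appendix \ref{app}.

\section{Setting of the problem and the main results}\label{sec:setting}

The particle is $D=z+\delta B$, where $B\subset\R^2$ is a bounded open set of class $\mathcal C^{1,\alpha}$, not necessarily connected. Its outward normal is $\nu$, and $\pm$ denote exterior and interior traces. Each material coefficient is constant in $D$, with subscript $c$, and constant outside, with subscript $m$. The permittivity and permeability satisfy $\eps_m,\mu_m>0$, $\Re\eps_c,\Re\mu_c<0$ and $\Im\eps_c,\Im\mu_c>0$. Put $k_c^2=\omega^2\eps_c\mu_c$ and $k_m=\omega\sqrt{\eps_m\mu_m}$.

The incident wave $u^i\in\mathcal C^2(\R^2)$ solves $(\Delta+k_m^2)u^i=0$, and the total field $u\in H^1_{loc}(\R^2)$ solves
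\begin{equation}\label{helm}
\begin{cases}
(\Delta+k_c^2)u=0\ \text{ in }D,\qquad (\Delta+k_m^2)u=0\ \text{ in }\R^2\setminus\overline D,\\
\eps_m^{-1}\p_\nu u|_+=\eps_c^{-1}\p_\nu u|_-\ \text{ on }\p D,\\
u-u^i\text{ is outgoing}.
\end{cases}
\end{equation}
The density $\rho$, heat capacity $C$ and conductivity $\gamma$ are positive, with $\gamma_c\neq\gamma_m$. The temperature is the finite-energy weak solution of
\begin{equation}\label{heat}
\rho C\,\p_t\tau-\nabla\cdot\gamma\nabla\tau=\frac{\omega}{2\pi}\Im(\eps)|u|^2\ \text{ in }\R^2\times(0,T),\qquad \tau(\cdot,0)=0 .
\end{equation}
Thus $\tau$ and $\gamma\p_\nu\tau$ do not jump across $\p D$.

With $\Gamma(x)=\frac1{2\pi}\log|x|$, the single-layer potential and the Neumann--Poincar\'e operator are
\[
\Sc_D[\varphi](x)=\int_{\p D}\Gamma(x-y)\varphi(y)\,d\sigma(y),\qquad
\Kc_D^*[\varphi](x)=\int_{\p D}\p_{\nu(x)}\Gamma(x-y)\varphi(y)\,d\sigma(y).
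\]
The spectrum $\sigma(\Kc_D^*)$ in $H^{-1/2}(\p D)$ does not depend on $\delta$. We set
\begin{gather*}
\lambda_\eps=\frac{\eps_m+\eps_c}{2(\eps_m-\eps_c)},\qquad d=\dist(\lambda_\eps,\sigma(\Kc_D^*)),\qquad \beta=\omega^2\eps_m(\mu_m-\mu_c),\\
\lambda_\gamma=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)},\qquad b_c=\frac{\rho_cC_c}{\gamma_c},\qquad b_m=\frac{\rho_mC_m}{\gamma_m}.
\end{gather*}
The fundamental solution of $b\,\p_t-\Delta$ is $\Phi_b(x,t)=e^{-b|x|^2/4t}/(4\pi t)$. Define
\begin{align*}
F_D(x,t)&=\frac{\omega\Im(\eps_c)}{2\pi\gamma_c}\int_0^t\!\int_D\Phi_{b_c}(x-y,t-s)|u(y)|^2\,dy\,ds,\\
\Vc_D[f](x,t)&=\int_0^t\!\int_{\p D}\Phi_{b_c}(x-y,t-s)f(y,s)\,d\sigma(y)\,ds .
\end{align*}
The approximation proposed in \cite{ARR} and the total power of the source are
\[
\tau_0=F_D-\Vc_D(\lambda_\gamma I-\Kc_D^*)^{-1}[\p_\nu F_D],\qquad
Q=\frac{\omega\Im(\eps_c)}{2\pi}\int_D|u|^2 .
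\]

The optical data may vary with $\delta$, so that $d$ may tend to zero. The constants in $O(\cdot)$ and $\lesssim$ depend only on $B$, $T$, $\eps_m$, $\mu_m$, the thermal coefficients, and a fixed upper bound for $\omega^{\pm1}$, $|\eps_c|^{\pm1}$, $|\mu_c|$ and the $\mathcal C^2$ norm of $u^i$ on the unit disc about $z$. We work throughout in the quasi-static regime
\begin{equation}\label{regime}
0<\delta<1/2,\qquad \delta^2|\log\delta|\le c_0\,d,
\end{equation}
where $c_0$ is a small constant. For fixed materials this just says that $\delta$ is small. It is the condition needed for the Neumann series in \cite{ARR}; see also \cite{AKL}.

\begin{thm}\label{thm:field}
In $L^2(D)$,
\begin{multline*}
u=u^i(z)+\Big((x-z)+\Sc_D(\lambda_\eps I-\Kc_D^*)^{-1}[\nu]\Big)\cdot\nabla u^i(z)\\
+\frac{\beta|D|\log\delta}{2\pi}\,u^i(z)+O\Big(\frac{\delta^3}{d}+\frac{\delta^4|\log\delta|}{d^2}\Big).
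\end{multline*}
\end{thm}

\begin{thm}\label{thm:temp}
Uniformly in $(x,t)\in\p D\times(0,T)$,
\begin{equation}\label{main}
\tau=\tau_0+\frac{Q}{4\pi\gamma_m}\log\frac{b_c}{b_m}
+O\left(\Im(\eps_c)\Big(|u^i(z)|^2+\frac{\delta^2}{d^2}\Big)\frac{\delta^4\log(2+t/\delta^2)}{\delta^2+t}\right).
\end{equation}
Moreover:
\begin{enumerate}
\item[(i)] For each fixed $t_0>0$, the remainder in \eqref{main} is $O(\delta^4|\log\delta|/d^2)$ for $t_0d^2\le t<T$, and in particular for $t_0\le t<T$.
\item[(ii)] The expansion
\begin{equation}\label{original}
\tau=\tau_0+O\Big(\frac{\delta^4|\log\delta|}{d^2}\Big)\quad\text{uniformly on }\p D\times(0,T)
\end{equation}
holds as $\delta\to0$ if and only if
\begin{equation}\label{cond}
\Im(\eps_c)\,|u^i(z)|^2\,d^2=O(\delta^2|\log\delta|).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem 2.2 of \cite{ARR} asserts \eqref{original} with no condition. Since $\Im\eps_c\lesssim\Im\lambda_\eps\le d$, condition \eqref{cond} holds near resonance, namely whenever $d^3\lesssim\delta^2|\log\delta|$. It fails for fixed materials lit by a plane wave, so every shape gives a counterexample.

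The heat kernel is printed in \cite{ARR} as $e^{-|x|^2/4b_ct}/(4\pi b_ct)$. We read this as a misprint for $\Phi_{b_c}$, which is the kernel whose Laplace transform is used there. The two agree when $b_c=1$, so the failure does not depend on this reading.
\end{rmk}

\begin{rmk}\label{rmk:sign}
Theorem 2.1 of \cite{ARR} has $\delta(x-z)$ in place of $x-z$, the opposite sign for $\lambda_\eps$, no logarithmic term, and the remainder $O(\delta^3/d)$. Our remainder reduces to that one when $\delta|\log\delta|\lesssim d$. The logarithmic term can be absorbed in it when $d|\log\delta|\lesssim1$, but not for fixed data with $u^i(z)\ne0$. Our sign is dictated by \eqref{helm}. Reversing it changes $d$ only by a bounded factor (Appendix \ref{app}), so Theorem \ref{thm:temp} holds with either convention.
\end{rmk}

\section{Preliminaries}\label{sec:prelim}

\subsection{Layer potentials for the Laplacian}

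We use the following textbook facts (see, e.g., \cite{AK}). The map $\Sc_B:H^{-1/2}(\p B)\to H^1_{loc}(\R^2)$ is bounded. The operator $\Kc_B^*$ is compact on $H^{-1/2}(\p B)$ and on $\mathcal C(\p B)$. Finally,
\begin{equation}\label{jump}
\p_\nu\Sc_B[\varphi]|_\pm=(\pm\tfrac12I+\Kc_B^*)[\varphi],\qquad
\int_{\p B}\Kc_B^*[\varphi]=\frac12\int_{\p B}\varphi .
\end{equation}

\begin{lem}\label{lem:res}
For $\lambda\in\mathbb C\setminus[-\frac12,\frac12]$, the operator $\lambda I-\Kc_B^*$ is invertible on $\mathcal C(\p B)$ and on $H^{-1/2}(\p B)$. On the latter space,
\[
\|(\lambda I-\Kc_B^*)^{-1}\|\lesssim\frac{1+|\lambda-\frac12|^{-1}}{\dist(\lambda,\sigma(\Kc_B^*))}.
\]
\end{lem}

The lemma applies to $\lambda_\gamma$, because $|\lambda_\gamma|>\frac12$, and to $\lambda_\eps$, which is not real. Since $\lambda_\eps-\frac12=\eps_c/(\eps_m-\eps_c)$ stays away from zero, the bound at $\lambda_\eps$ is $O(1/d)$. Note also that $d\le|\lambda_\eps|<\frac12$.

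\subsection{The heat semigroup}

Let $a=\rho C$ and $\gamma$ be the coefficients for the particle $B$. Let $A=-a^{-1}\nabla\cdot\gamma\nabla$ be the self-adjoint operator in $L^2(\R^2,a\,dx)$ with form domain $H^1(\R^2)$, and let $P_t=e^{-tA}$. For $f\in L^2$, the solution of $\p_t\theta+A\theta=f$, $\theta(0)=0$, is $\theta(t)=\int_0^tP_sf\,ds$.

This solution is continuous in $(x,t)$ and bounded on bounded time intervals. Indeed, $A\theta=f-P_tf$ is continuous in $L^2$, and the domain of $A$ embeds in the bounded continuous functions by the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT}.

\begin{lem}[Nash]\label{lem:nash}
For $t>0$, $\|P_tf\|_{L^\infty}\lesssim(1+t)^{-1}\big(\|f\|_{L^1}+\|f\|_{L^\infty}\big)$.
\end{lem}

We also need the time integral of $\Phi_b$. Let $\gamma_e$ be Euler's constant, and let $\Ein(r)=\int_0^r(1-e^{-s})\,ds/s$, an entire function vanishing at $0$. The identity $\int_r^\infty e^{-s}\,ds/s=-\gamma_e-\log r+\Ein(r)$ \cite[\S5.1]{AS} gives
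\begin{equation}\label{ein}
\int_0^t\Phi_b(x,s)\,ds=-\Gamma(x)+\ell_b(t)+\frac1{4\pi}\Ein\Big(\frac{b|x|^2}{4t}\Big),\qquad
\ell_b(t)=\frac1{4\pi}\Big(\log\frac{4t}{b}-\gamma_e\Big).
\end{equation}

\section{Heat generation}\label{sec:heat}

\subsection{Small volume expansion of the inner field}

\subsubsection{Rescaling}

Let $U(x)=u(z+\delta x)$, $U^i(x)=u^i(z+\delta x)$ and $\psi=\p_\nu U|_+-\p_\nu U|_-$. The transmission condition reads $\p_\nu U|_-=(\lambda_\eps-\frac12)\psi$. Consider the distribution
\[
f:=(\Delta+\delta^2k_m^2)U=\psi\,d\sigma+\delta^2(k_m^2-k_c^2)U1_B .
\]
By Green's formula,
\begin{equation}\label{f}
\langle f,v\rangle=\Big(\frac{\eps_m}{\eps_c}-1\Big)\int_B\nabla U\cdot\nabla v+\delta^2\beta\int_BUv,\qquad v\in H^1(B).
\end{equation}
As $U-U^i$ is outgoing, $U=U^i+G*f$ with $G(x)=-\frac i4H_0^{(1)}(\delta k_m|x|)$. The series of the Hankel function \cite[\S9.1]{AS} gives
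\[
G=\Gamma+\frac{\log\delta}{2\pi}+c_1+r,\qquad r=\xi^2\big(p_1(\xi^2)\log\xi+p_2(\xi^2)\big),\quad \xi=\delta k_m|x|,
\]
where $c_1=O(1)$ is a constant and $p_1,p_2$ are entire. Hence $r=O(\delta^2|\log\delta|)$ in $H^2$ of any fixed disc.

\subsubsection{Proof of Theorem \ref{thm:field}}

Put $n=\|U-u^i(z)\|_{H^1(B)}$ and
\[
p(x)=u^i(z)+\delta x\cdot\nabla u^i(z)+\frac{\beta|B|\delta^2\log\delta}{2\pi}u^i(z).
\]
Inserting the expansion of $G$, we get $U=p+\Sc_B[\psi]+w$ in $B$, where
\begin{multline*}
w=\big(U^i-u^i(z)-\delta x\cdot\nabla u^i(z)\big)+\delta^2(k_m^2-k_c^2)\,\Gamma*(U1_B)+c_1\delta^2\beta\int_BU\\
+\frac{\beta\delta^2\log\delta}{2\pi}\int_B\big(U-u^i(z)\big)+r*f .
\end{multline*}
Take $v=r(x-\cdot)$ and $v=\p_jr(x-\cdot)$ in \eqref{f}. This shows that $r*f$ and its gradient are $O(\delta^2|\log\delta|(n+\delta^2))$ on $B$. Estimating the other four terms directly, we find
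\[
\|w\|_{H^1(B)}\lesssim\delta^2(1+n|\log\delta|).
\]
Since $\Delta w=-\delta^2k_c^2U$ in $B$, the same bound holds for $\p_\nu w|_-$ in $H^{-1/2}(\p B)$.

Taking the interior normal derivative of $U=p+\Sc_B[\psi]+w$ gives
\[
(\lambda_\eps I-\Kc_B^*)[\psi]=\delta\,\nu\cdot\nabla u^i(z)+\p_\nu w|_- .
\]
By Lemma \ref{lem:res},
\begin{equation}\label{Uerr}
\big\|U-p-\delta\,\Sc_B(\lambda_\eps I-\Kc_B^*)^{-1}[\nu]\cdot\nabla u^i(z)\big\|_{H^1(B)}\lesssim\frac{\delta^2}{d}\big(1+n|\log\delta|\big).
\end{equation}
With \eqref{regime} this implies $n\lesssim\delta/d+c_0n$. For $c_0$ small, therefore,
\begin{equation}\label{Ubound}
\|U-u^i(z)\|_{H^1(B)}\lesssim\delta/d .
\end{equation}
Insert this in \eqref{Uerr} and return to $D$, which multiplies $L^2$ norms by $\delta$. The density $(\lambda_\eps I-\Kc_B^*)^{-1}[\nu]$ has mean zero by \eqref{jump}, so $\delta\Sc_B$ becomes $\Sc_D$. \qed

\subsection{Small volume expansion of the temperature}

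\subsubsection{Rescaling}

For a real $g\in L^4(B)$, extended by zero, let $\theta$ solve
\[
L\theta:=a\,\p_t\theta-\nabla\cdot\gamma\nabla\theta=\gamma_cg,\qquad\theta(\cdot,0)=0,
\]
with the coefficients of the particle $B$. Define
\[
F=\int_0^t\Phi_{b_c}(\cdot,s)*g\,ds,\qquad
\varphi=(\lambda_\gamma I-\Kc_B^*)^{-1}[\p_\nu F],\qquad
\theta_0=F-\Vc_B[\varphi].
\]
The linear maps $g\mapsto\theta$ and $g\mapsto\theta_0$ do not involve $\delta$. A change of variables gives
\begin{equation}\label{scale}
(\tau,\tau_0)(z+\delta x,\delta^2t)=\delta^2(\theta,\theta_0)(x,t)\qquad\text{for } g=\frac{\omega\Im(\eps_c)}{2\pi\gamma_c}|U|^21_B .
\end{equation}
We are thus led to the following large-time estimate, in which
\[
M=\frac{\gamma_c}{\gamma_m}\int_Bg,\qquad E(t)=\frac{\log(2+t)}{1+t}.
\]

\begin{prop}\label{prop}
On $\overline B\times(0,\infty)$,
\[
\Big|\theta-\theta_0-\frac M{4\pi}\log\frac{b_c}{b_m}\Big|\lesssim\|g\|_{L^4(B)}\,E(t).
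\]
\end{prop}

\begin{proof}
We may assume $\|g\|_{L^4}=1$. We shall use twice the inequality
\begin{equation}\label{conv}
\int_0^t\frac{\min(s^{-1/2},s^{-1})}{1+t-s}\,ds\lesssim E(t).
\end{equation}
It is clear for $t\le2$, and follows for $t>2$ by splitting the integral at $t/2$.

\medskip
\textbf{Step 1.} The static potential.

Since $g\in L^4$, the function $N=-\Gamma*g$ is $\mathcal C^1$. Set
\[
\varphi_\infty=(\lambda_\gamma I-\Kc_B^*)^{-1}[\p_\nu N],\qquad m=g\,dx-\varphi_\infty\,d\sigma,\qquad W=-\Gamma*m=N+\Sc_B[\varphi_\infty].
\]
Then $\varphi_\infty=O(1)$ in $\mathcal C(\p B)$, so $W$ is continuous and is $O(1)$ on $\overline B$. By \eqref{jump}, $\p_\nu W|_\pm=(\lambda_\gamma\pm\frac12)\varphi_\infty$. As $\gamma_m(\lambda_\gamma+\frac12)=\gamma_c(\lambda_\gamma-\frac12)$, the flux of $W$ does not jump, and
\[
-\nabla\cdot\gamma\nabla W=\gamma_cg\quad\text{in }\R^2 .
\]
Also $(\lambda_\gamma-\frac12)\int_{\p B}\varphi_\infty=\int_{\p B}\p_\nu N=-\int_Bg$. Since $(\lambda_\gamma-\frac12)^{-1}=\gamma_c/\gamma_m-1$, the measure $m$ has total mass $M$.

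Convolving \eqref{ein} with $m$ gives, for $b=b_m$ and $b=b_c$,
\begin{equation}\label{Theta}
\Theta_b:=\int_0^t\Phi_b(\cdot,s)*m\,ds=W+M\ell_b(t)+R_b,
\end{equation}
where $R_b(x,t)=\frac1{4\pi}\int\Ein(b|x-y|^2/4t)\,dm(y)$. For $t\ge1$ and $x$ in a fixed bounded set, $R_b$, $\nabla R_b$, $\Delta R_b$ and $\p_tR_b$ are $O(1/t)$. For $t\le1$, $\Theta_b$ is $O(1)$ in $L^1\cap L^\infty(\R^2)$, because $\int_0^1\Phi_b\,ds$ has a logarithmic singularity and Gaussian decay.

\medskip
\textbf{Step 2.} We show that
\begin{equation}\label{true}
\theta=W+M\ell_{b_m}(1+t)+O(E(t))\quad\text{on }\overline B .
\end{equation}

Fix $\zeta\in\mathcal C_c^\infty(\R^2)$ equal to $1$ near $\overline B$, and put $Z=\Theta_{b_m}-\zeta R_{b_m}$ for $t\ge1$. Near $\overline B$ we have $Z=W+M\ell_{b_m}(t)$, so $LZ=\gamma_cg+aM/(4\pi t)$. Outside $\overline B$ we have $L\Theta_{b_m}=0$, so $LZ=-L(\zeta R_{b_m})$. Hence
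\[
LZ=\gamma_cg+ah\ \text{ in }\R^2,\qquad |h(\cdot,t)|\lesssim1/t,\qquad \operatorname{supp}h(\cdot,t)\subset\operatorname{supp}\zeta .
\]
The function $Z$ and its derivatives have Gaussian decay as $|x|\to\infty$. Thus $Z(t)$ lies in the domain of $A$ and is $\mathcal C^1$ in $t$ with values in $L^2$. Duhamel's formula gives
\[
Z(1+t)-\theta(t)=P_tZ(1)+\int_0^tP_s\,h(1+t-s)\,ds .
\]
By Lemma \ref{lem:nash} and \eqref{conv}, the right-hand side is bounded by a constant times
\[
\frac1{1+t}+\int_0^t\frac{ds}{(1+s)(1+t-s)}\lesssim E(t).
\]
This proves \eqref{true}.

\medskip
\textbf{Step 3.} We show that
\begin{equation}\label{approx}
\theta_0=W+M\ell_{b_c}(1+t)+O(E(t))\quad\text{on }\overline B .
\end{equation}

By definition, $\theta_0=\Theta_{b_c}-\Vc_B[\varphi-\varphi_\infty]$. By Step 1, $\Theta_{b_c}=W+M\ell_{b_c}(1+t)+O(1/(1+t))$ on $\overline B$. Differentiating \eqref{ein} gives, for $x\in\p B$,
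\[
\nabla(F-N)(x,t)=\int_B\nabla\Gamma(x-y)\big(1-e^{-b_c|x-y|^2/4t}\big)g(y)\,dy=O\Big(\frac1{1+t}\Big),
\]
because $1-e^{-s}\le\min(1,s)$ and $\nabla\Gamma\in L^{4/3}_{loc}$. Hence $\varphi-\varphi_\infty=O(1/(1+t))$ in $\mathcal C(\p B)$. Since $\p B$ is a finite union of Lipschitz graphs,
\[
\int_{\p B}\Phi_{b_c}(x-y,s)\,d\sigma(y)\lesssim\min(s^{-1/2},s^{-1}).
\]
So $\Vc_B[\varphi-\varphi_\infty]=O(E(t))$ by \eqref{conv}, which proves \eqref{approx}.

Subtract \eqref{approx} from \eqref{true}, and note that $\ell_{b_m}-\ell_{b_c}=\frac1{4\pi}\log(b_c/b_m)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:temp}}

Take $g$ as in \eqref{scale}, so that $\delta^2M=Q/\gamma_m$. By \eqref{Ubound} and the embedding $H^1(B)\subset L^8(B)$,
\[
\|g\|_{L^4(B)}\lesssim\Im(\eps_c)\big(|u^i(z)|^2+\delta^2/d^2\big).
\]
Proposition \ref{prop} at time $t/\delta^2$ now gives \eqref{main}. Assertion (i) follows because $(1+\delta^2/d^2)/(\delta^2+t)\le\max(1,t_0^{-1})/d^2$ for $t\ge t_0d^2$. Since $E$ is bounded, we also have, at all times,
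\[
|\tau-\tau_0|\lesssim\delta^2\|g\|_{L^4(B)}\lesssim\delta^2\Im(\eps_c)|u^i(z)|^2+\delta^4/d^2 .
\]
Thus \eqref{cond} implies \eqref{original}. All the expansions are now proved, and only the converse in (ii) remains.

\subsection{Failure of the uniform expansion away from resonance}

We first claim that, for $g=1_B$, there is a point $(x_*,t_*)\in\p B\times(0,\infty)$ where $\theta\ne\theta_0$. If $b_c\ne b_m$, this follows from Proposition \ref{prop} by letting $t\to\infty$.

Let $b_c=b_m=b$, and suppose that $\theta=\theta_0$ on $\p B$ for all $t$. The difference $\theta-\theta_0$ is continuous on $\R^2\times[0,\infty)$, bounded on bounded time intervals, and zero at $t=0$. It solves the homogeneous heat equation off $\p B$, so it vanishes by the maximum principle. Therefore $(b\,\p_t-\Delta)\theta=g-\varphi\,d\sigma$, which means that $\p_\nu\theta$ jumps by $\varphi$. The transmission condition then gives $\p_\nu\theta|_-=(\lambda_\gamma-\frac12)\varphi$. By \eqref{jump},
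\[
b\,\p_t\int_B(\theta-F)=\int_{\p B}\big((\lambda_\gamma-\tfrac12)\varphi-\p_\nu F\big)=0 .
\]
But \eqref{true} and \eqref{ein} show that $\theta-F=(\gamma_c/\gamma_m-1)|B|\,\ell_b(t)+O(1)$ on $B$ as $t\to\infty$. This contradiction proves the claim.

Suppose now that \eqref{cond} fails. Along some sequence $\delta\to0$,
\[
\frac{\Im(\eps_c)|u^i(z)|^2d^2}{\delta^2|\log\delta|}\longrightarrow\infty .
\]
Then $\delta/d=o(|u^i(z)|)$, so $|U|^2/|u^i(z)|^2\to1$ in $L^4(B)$ by \eqref{Ubound}. The functional $g\mapsto(\theta-\theta_0)(x_*,t_*)$ is bounded on $L^4(B)$ by Proposition \ref{prop}, and it is nonzero at $1_B$. By \eqref{scale}, for small $\delta$ in the sequence,
\[
|(\tau-\tau_0)(z+\delta x_*,\delta^2t_*)|\gtrsim\delta^2\Im(\eps_c)|u^i(z)|^2 .
\]
The ratio of the right-hand side to $\delta^4|\log\delta|/d^2$ tends to infinity. So \eqref{original} fails, and the proof of Theorem \ref{thm:temp} is complete. \qed

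\section{Concluding remarks}

We have obtained the boundary temperature from one static potential and one decay estimate. The proof also yields a formula with no time convolution. Indeed, \eqref{true} says that, on $\overline D\times(0,T)$ and up to the remainder in \eqref{main}, the temperature equals
\[
\delta^2\,W\Big(\frac{x-z}\delta\Big)+\frac Q{4\pi\gamma_m}\Big(\log\frac{4(t+\delta^2)}{b_m\delta^2}-\gamma_e\Big).
\]
For a uniformly heated disc of radius $\delta$, $W$ vanishes on $\p B$. For $t\gg\delta^2$ we then recover the classical hot-wire law \cite{Jaeger,dVP}. That law contains the diffusivity of the host and not that of the wire, which is an independent check on the constant in \eqref{main}.

\appendix
\section{Proofs of the classical lemmas}\label{app}

\subsection{The Neumann--Poincar\'e operator}

The two arguments of this subsection are classical and go back to the work of Poincar\'e and Plemelj; see \cite{KPS}.

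\begin{proof}[Proof of Lemma \ref{lem:res}]
Let $X\subset H^{-1/2}(\p B)$ be the space of densities of mean zero. It is invariant under $\Kc_B^*$ by \eqref{jump}. For $\varphi,\psi\in X$ the potentials decay at infinity, and Green's formula gives
\[
(\varphi,\psi)_X:=\int_{\R^2}\nabla\Sc_B[\varphi]\cdot\nabla\overline{\Sc_B[\psi]}=-\langle\varphi,\overline{\Sc_B[\psi]}\rangle .
\]
Thus $\|\varphi\|_X\lesssim\|\varphi\|_{H^{-1/2}}$. The reverse inequality holds because $\varphi$ is the jump of the normal trace of $\nabla\Sc_B[\varphi]$, a field that is divergence free on both sides of $\p B$. By \eqref{jump},
\[
\big((\tfrac12I-\Kc_B^*)[\varphi],\psi\big)_X=\int_B\nabla\Sc_B[\varphi]\cdot\nabla\overline{\Sc_B[\psi]} .
\]
So $\Kc_B^*$ is self-adjoint on $X$, with spectrum in $[-\frac12,\frac12]\cap\sigma(\Kc_B^*)$. Its resolvent on $X$ has norm at most $1/\dist(\lambda,\sigma(\Kc_B^*))$.

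If $f$ has mean value $c$, the equation $(\lambda I-\Kc_B^*)[\varphi]=f$ is equivalent to
\[
\varphi=\frac c{\lambda-\frac12}+\varphi',\quad\varphi'\in X,\qquad
(\lambda I-\Kc_B^*)[\varphi']=f-c+\frac{c\,(\Kc_B^*[1]-\frac12)}{\lambda-\frac12}\in X .
\]
This gives the invertibility on $H^{-1/2}(\p B)$. It also gives the bound, since $\frac12\in\sigma(\Kc_B^*)$ by \eqref{jump}. On $\mathcal C(\p B)$ the operator is injective, hence invertible by the Fredholm alternative.
\end{proof}

We next justify the last claim of Remark \ref{rmk:sign}, which is used only for the comparison with \cite{ARR}. Let $\varphi$ be an eigenfunction of $\Kc_B^*$ with eigenvalue $\lambda\in(-\frac12,\frac12)$, so that $\varphi\in X$. Let $\kappa=\lambda-\frac12$ in $B$ and $\kappa=\lambda+\frac12$ outside. By \eqref{jump}, $\kappa^{-1}\nabla\Sc_B[\varphi]$ is divergence free in $\R^2$, so it equals $\nabla^\perp v$ for a nonconstant $v$. Then $\nabla\cdot\kappa\nabla v=0$ and $\nabla v\to0$ at infinity. By Liouville's theorem $v=\Sc_B[\psi]+\text{const}$, where $\psi$ is the jump of $\p_\nu v$. The flux condition for $v$ reads $\Kc_B^*[\psi]=-\lambda\psi$.

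Hence $\sigma(\Kc_B^*)\cup\{-\frac12\}$ is symmetric about $0$. Since $\lambda_\eps$ stays away from $\pm\frac12$, the distances of $\lambda_\eps$ and $-\lambda_\eps$ to $\sigma(\Kc_B^*)$ are comparable.

\subsection{Nash's estimate}

\begin{proof}[Proof of Lemma \ref{lem:nash}]
We follow \cite{Nash}, with norms taken for the measure $a\,dx$. By the weak maximum principle $P_t$ is a contraction of $L^\infty$, and by symmetry it is a contraction of $L^1$. Let $\|f\|_1=1$ and $y(t)=\|P_tf\|_2^2$. Nash's inequality $\|v\|_2^2\lesssim\|v\|_1\|\nabla v\|_2$ in $\R^2$ gives
\[
-y'=2\int_{\R^2}\gamma|\nabla P_tf|^2\,dx\gtrsim y^2,
\]
so $y\lesssim1/t$. Thus $P_t:L^1\to L^2$ has norm $O(t^{-1/2})$, and so does its adjoint $P_t:L^2\to L^\infty$. Writing $P_t=P_{t/2}P_{t/2}$ gives $\|P_tf\|_\infty\lesssim\|f\|_1/t$. For $t\le1$ we use $\|P_tf\|_\infty\le\|f\|_\infty$ instead.
\end{proof}

\begin{thebibliography}{99}

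\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{AIKK} H. Ammari, E. Iakovleva, H. Kang and K. Kim, Direct algorithms for thermal imaging of small inclusions, \emph{Multiscale Model. Simul.} 4 (2005), 1116--1136.

\bibitem{AK} H. Ammari and H. Kang, \emph{Polarization and Moment Tensors}, Springer, 2007.

\bibitem{AMRZ} H. Ammari, P. Millien, M. Ruiz and H. Zhang, Mathematical analysis of plasmonic nanoparticles: the scalar case, \emph{Arch. Ration. Mech. Anal.} 224 (2017), 597--658.

\bibitem{ARR} H. Ammari, F. Romero and M. Ruiz, Heat generation with plasmonic nanoparticles, arXiv:1703.00422 (2017). All our comments refer to the arXiv text.

\bibitem{AKL} K. Ando, H. Kang and H. Liu, Plasmon resonance with finite frequencies: a validation of the quasi-static approximation for diametrically small inclusions, arXiv:1506.03566 (2015).

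\bibitem{Baffou} G. Baffou, \emph{Thermoplasmonics}, Cambridge University Press, 2017.

\bibitem{dVP} D. A. de Vries and A. J. Peck, On the cylindrical probe method of measuring thermal conductivity with special reference to soils. I, \emph{Aust. J. Phys.} 11 (1958), 255--271.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Jaeger} J. C. Jaeger, Conduction of heat in an infinite region bounded internally by a circular cylinder of a perfect conductor, \emph{Aust. J. Phys.} 9 (1956), 167--179.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, Poincar\'e's variational problem in potential theory, \emph{Arch. Ration. Mech. Anal.} 185 (2007), 143--184.

\bibitem{MS1} A. Mukherjee and M. Sini, Heat generation using Lorentzian nanoparticles: estimation via time-domain techniques, arXiv:2206.04135 (2022).

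\bibitem{MS2} A. Mukherjee and M. Sini, Heat generation using Lorentzian nanoparticles. The full Maxwell system, arXiv:2301.06436 (2023).

\bibitem{Murata} M. Murata, Large time asymptotics for fundamental solutions of diffusion equations, \emph{T\^ohoku Math. J.} 37 (1985), 151--195.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{NN} H.-M. Nguyen and T. Nguyen, Approximate cloaking for the heat equation via transformation optics, arXiv:1811.00396 (2018).

\end{thebibliography}

\end{document}
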